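\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmpaths}{Theorem 1.1}
\newtheorem*{thmcycles}{Theorem 1.2}
\newtheorem*{thmtrees}{Theorem 1.3}

\DeclareMathOperator{\ex}{ex}
\newcommand{\rb}{\textup{rainbow-}}

\title{Short proofs for generalized rainbow Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex(n,H,\rb F)$ be the largest number of copies of $H$ in a properly edge-colored $n$-vertex graph in which no copy of $F$ is rainbow. Gerbner, M\'esz\'aros, Methuku and Palmer introduced this function and proved three main theorems about it, on paths, cycles and trees.

We give short, self-contained proofs of all three. Their most involved estimate, for even cycles, follows by applying one elementary inequality twice: a properly edge-colored graph with no rainbow $C_{2k}$ has at most $(12kn)^\ell$ closed walks of length $2\ell$. For trees on $t$ vertices, our shorter argument also raises the exponent from $\lceil t/4\rceil$ to $\lceil t/3\rceil$.
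\end{abstract}

\section{Introduction}

The Tur\'an problem asks how many edges force an $n$-vertex graph to contain a given graph $F$. Two of its variants meet in this paper. In the first, due to Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV}, the edges are properly colored, and only \emph{rainbow} copies of $F$ are forbidden, meaning copies in which no color is repeated. In the second, studied systematically by Alon and Shikhelman \cite{AS}, there are no colors, but one counts copies of a graph $H$ instead of edges. When $H$ and $F$ are even cycles, the order of magnitude in the second problem was found by Gishboliner and Shapira \cite{GS} and by Gerbner, Gy\H{o}ri, Methuku and Vizer \cite{GGMV}.

\smallskip

Gerbner, M\'esz\'aros, Methuku and Palmer \cite{GMMP} combined the two variants. They defined $\ex(n,H,\rb F)$ as the maximum number of copies of $H$ over all properly edge-colored $n$-vertex graphs with no rainbow $F$, and estimated it for paths, cycles and trees. B.~Janzer \cite{J} then found the order of magnitude of $\ex(n,C_s,\rb C_t)$ for all $s\ge4$ and $t\ge 3$. Balogh, Delcourt, Heath and Li \cite{BDHL} studied the case $s=3$ further. Our aim is to simplify the proofs of the main theorems of \cite{GMMP}.

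\subsubsection*{Main results}

We write $P_k$ and $C_k$ for the path and the cycle on $k$ vertices. The first two theorems are Theorems 1.1 and 1.2 of \cite{GMMP}.

\begin{theorem}\label{paths}
For every $k\ge5$ we have $\ex(n,P_k,\rb P_k)=\Theta(n^{\lfloor k/2\rfloor})$.
\end{theorem}

\begin{theorem}\label{cycles}
Let $k,\ell\ge2$. Then
\begin{itemize}
\item[(i)] $\ex(n,C_{2k+1},\rb C_{2k+1})=\Theta(n^{2k-1})$;
\item[(ii)] $\ex(n,C_{2k},\rb C_{2k})$ is $\Omega(n^{k-1})$ and $O(n^k)$;
\item[(iii)] $\ex(n,C_{2\ell},\rb C_{2k})=\Theta(n^\ell)$ whenever $k\ne\ell$.
\end{itemize}
\end{theorem}

The hard part is the upper bound in (ii) and (iii). The proof in \cite{GMMP} handles $k=2$ by quoting another theorem. For $k\geq3$ it counts $4$-cycles by assigning multiplicities to edges and growing a rainbow cycle through edges of large multiplicity. It then reduces longer cycles to $4$-cycles by estimating products of codegrees. The bound also follows from Janzer's theorem on the number of paths \cite[Theorem 1.4]{J}, which rests on a three-case analysis of paths with three edges.

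We need neither argument. Both papers bound the number of two-edge paths from a vertex (\cite[Claim 2]{GMMP}, \cite[Lemma 2.1]{J}). Following Gishboliner and Shapira \cite{GS}, Janzer also uses this bound to count the ways of closing a path into an \emph{odd} cycle \cite[proof of Theorem 2.3]{J}. That leaves him with paths of odd length to count, and these require his path theorem. Our observation is that for an \emph{even} cycle the same step leaves walks of even length, which can be counted two edges at a time. The resulting proof is a few lines long, covers all $k,\ell\ge2$ at once, and gives
\begin{equation}\label{explicit}
\ex(n,C_{2\ell},\rb C_{2k})\le\frac{(12kn)^\ell}{4\ell}.
\end{equation}

The upper bounds in Theorems \ref{paths} and \ref{cycles}(i) are condensed forms of the ``thin pair'' arguments of \cite{GMMP}. For the lower bounds in Theorems \ref{paths} and \ref{cycles}(ii), a single family of graphs replaces three constructions.

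\smallskip

A \emph{double star} is a tree of diameter three. The third theorem was proved in \cite{GMMP} with the smaller exponent $\lceil t/4\rceil$.

\begin{theorem}\label{trees}
Let $T$ be a $t$-vertex tree other than a star or a double star. Then $\ex(n,T,\rb T)=\Omega(n^{\lceil t/3\rceil})$.
\end{theorem}

We keep two ideas from \cite{GMMP}: blowing up vertices of degree at most two, and counting the edges not incident to leaves. Their longest construction, for trees with a bare path, is no longer needed, and neither is the final comparison of cases.

\smallskip

\textbf{Outline of the paper.} Section \ref{sec:general} contains the three lemmas behind the upper bounds. Theorems \ref{paths} and \ref{cycles} are proved in Section \ref{sec:pc}, and Theorem \ref{trees} in Section \ref{sec:trees}. Section \ref{sec:concl} has some remarks and a question.

\smallskip

\textbf{Notation.} We write $N(a)$ and $d(a)$ for the neighborhood and degree of a vertex $a$. For vertex sets $X$ and $Y$, not necessarily disjoint, $e(X,Y)$ is the number of ordered pairs $(x,y)\in X\times Y$ such that $xy$ is an edge. In constructions, $b=\lfloor cn\rfloor$ for a small constant $c>0$, and isolated vertices are added to bring the order up to $n$. Every edge whose color is not specified gets a new color of its own. To \emph{blow up} a vertex is to replace it by $b$ \emph{clones}, each with the same neighbors as the original.

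\section{General bounds}\label{sec:general}

In this section $G$ is a properly edge-colored graph on $n$ vertices. All our rainbow subgraphs are built by the following greedy step, which also underlies \cite[Lemma 3.1]{GMMP}.

\begin{lemma}\label{step}
Let $F$ be a rainbow subgraph of $G$ with at most $m$ vertices and at most $m$ edges, and let $U$ consist of one or two vertices of $F$. Among any $3m+1$ common neighbors of $U$ there is a vertex $w\notin V(F)$ such that $F$ remains rainbow when the edges $uw$, $u\in U$, are added.
\end{lemma}

\begin{proof}
At most $m$ candidates lie in $F$. For each $u\in U$, at most $m$ candidates are joined to $u$ in a color of $F$. Any other candidate $w$ works, since the edges at $w$ have distinct colors.
\end{proof}

Let $H$ be a path or a cycle in $G$ on $m\ge2$ vertices. Call a vertex of $H$ \emph{rigid} if its one or two neighbors on $H$ have at most $3m$ common neighbors in $G$. Thus there are at most $3m$ choices for a rigid vertex once its neighbors on $H$ are known.

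\begin{lemma}\label{rigid}
Suppose that $G$ has no rainbow copy of $H$. If $I$ is an independent set of $H$ and $H-I$ has at most one edge, then $I$ contains a rigid vertex.
\end{lemma}

\begin{proof}
Suppose not, and start with the rainbow graph $H-I$. For each $v\in I$ in turn, Lemma \ref{step} with $U=N_H(v)$ supplies a vertex to take the place of $v$. The result is a rainbow copy of $H$.
\end{proof}

Recall that a graph with more than $\delta N$ edges on $N$ vertices has a subgraph of minimum degree greater than $\delta$: delete vertices of degree at most $\delta$ for as long as possible. Part (ii) below is a form of the bound on two-edge paths from \cite{GMMP,J}.

\begin{lemma}\label{sparse}
Let $k\ge2$.
\begin{itemize}
\item[(i)] If $G$ has no rainbow $P_k$, then $G$ has at most $3kn$ edges.
\item[(ii)] If $G$ has no rainbow $C_{2k}$, then for every vertex $a$ and every $Y\subseteq V(G)$,
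\[
e(N(a),Y)\le 6k\,(d(a)+|Y|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise $G$ has a subgraph of minimum degree greater than $3k$. In it, Lemma \ref{step} with $m=k$ grows a rainbow $P_k$ one vertex at a time.

(ii) Form a bipartite graph on disjoint copies of $N(a)$ and $Y$, with adjacency as in $G$. If the inequality fails, this graph has a subgraph $B$ of minimum degree greater than $6k$. Start with an edge $ax_1$, where $x_1$ is on the $N(a)$-side of $B$. Apply Lemma \ref{step} repeatedly with $m=2k$, taking as candidates the $B$-neighbors of the last vertex. Each step adds a vertex of $G$ not used before, so we obtain a rainbow path
\[
a\,x_1y_1\,x_2y_2\dots x_{k-1}y_{k-1}
\]
in $G$, with $y_{k-1}$ on the $Y$-side of $B$. All $B$-neighbors of $y_{k-1}$ lie in $N(a)$. Hence one more application, with $U=\{a,y_{k-1}\}$, closes this path to a rainbow $C_{2k}$, a contradiction.
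\end{proof}

\section{Paths and Cycles}\label{sec:pc}

We first define a properly colored graph $G_r$ for each $r\ge1$. It has $r+1$ \emph{hubs} $x,y_1,\dots,y_r$.
\begin{itemize}
\item Join $x$ to $y_1$ by $b$ internally disjoint paths $xu_iu_i'y_1$, $1\le i\le b$. Color the edges of the $i$th path $i,0,i$, in this order.
\item Add a set $Z$ of $b$ further vertices, each adjacent to all of $y_1,\dots,y_r$.
\end{itemize}
The color pattern $i,0,i$ is taken from the bare path construction in \cite[Section 4]{GMMP}.

\begin{thmpaths}
For every $k\ge5$ we have $\ex(n,P_k,\rb P_k)=\Theta(n^{\lfloor k/2\rfloor})$.
\end{thmpaths}

\begin{proof}
For the lower bound, take $G_r$ with $r=\lceil k/2\rceil-2$. Every path from $x$ to $y_1$ repeats a color, so a rainbow path visits at most $r$ hubs. Every edge that misses the hubs has color $0$. Hence a rainbow path has at most $2r+1\le k-2$ edges, and no $P_k$ is rainbow. On the other hand, there are $\Omega(n^{r+1})$ paths
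\[
x\,u_iu_i'\,y_1z_1\,y_2z_2\dots y_rz_r\qquad(z_1,\dots,z_r\in Z),
\]
each on $2r+3$ vertices. This is what we need for odd $k$. For even $k$, put any $u_j$ with $j\ne i$ in front of $x$, which gives $\Omega(n^{r+2})$ copies of $P_k$.

For the upper bound, let $G$ have no rainbow $P_k$. By Lemma \ref{sparse}(i) it has $O(n)$ edges. If $k$ is even, a path $v_1\dots v_k$ is determined by its $k/2$ ordered edges $v_1v_2,v_3v_4,\dots$, and we are done. If $k$ is odd, Lemma \ref{rigid} with $I=\{v_1,v_3,\dots,v_k\}$ shows that $v_i$ is rigid for some odd $i$. The other vertices pair up into $(k-1)/2$ edges of the path. Choosing $i$, then these edges, then $v_i$, we count $O(n^{(k-1)/2})$ paths.
\end{proof}

We turn to cycles, beginning with the odd ones.

\begin{thmcycles}[odd cycles]
For every $k\ge2$ we have $\ex(n,C_{2k+1},\rb C_{2k+1})=\Theta(n^{2k-1})$.
\end{thmcycles}

\begin{proof}
For the lower bound we use the construction of \cite{GMMP}. Arrange sets $V_1,\dots,V_{2k+1}$ of size $b$ in a cycle. Join $V_1$ to $V_2$ and $V_3$ to $V_4$ by perfect matchings of color $0$, and join all other consecutive sets completely. There are at least $b^{2k-1}$ copies of $C_{2k+1}$. A rainbow subgraph misses one of the two matchings, so it is bipartite.

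For the upper bound, let $G$ have no rainbow $C_{2k+1}$. Every $(2k+1)$-cycle has two non-consecutive rigid vertices. Indeed, otherwise it can be labeled $v_1\dots v_{2k+1}$ with all rigid vertices in $\{v_1,v_2\}$, and then $I=\{v_3,v_5,\dots,v_{2k+1}\}$ contradicts Lemma \ref{rigid}. Choosing the two positions, then the other $2k-1$ vertices, then the two rigid vertices, we count $O(n^{2k-1})$ cycles.
\end{proof}

\begin{thmcycles}[even cycles]
Let $k,\ell\ge2$. Then \eqref{explicit} holds, and $\ex(n,C_{2\ell},\rb C_{2k})$ is $\Omega(n^{k-1})$ if $k=\ell$ and $\Omega(n^\ell)$ if $k\ne\ell$.
\end{thmcycles}

\begin{proof}
We begin with the lower bounds. If $k=\ell$, add the edge $xy_{k-1}$ to $G_{k-1}$. There are $\Omega(n^{k-1})$ cycles $x\,u_iu_i'\,y_1z_1\dots z_{k-2}\,y_{k-1}\,x$, each of length $2k$. A cycle through $u_i$ or $u_i'$ uses color $i$ twice. So a rainbow cycle avoids all these vertices, and therefore avoids $x$. It then lies in a $K_{k-1,b}$, and has length at most $2k-2$.

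If $k\ne\ell$, standard $C_{2k}$-free graphs suffice (compare \cite{GS,GGMV}). For $k\ge3$, blow up every second vertex of $C_{2\ell}$. This gives at least $b^\ell$ copies of $C_{2\ell}$. A cycle through two clones of one vertex has length $4$, and any other cycle has length $2\ell$. For $k=2$, take the point--line incidence graph of the plane $\mathbb F_q^2$, with $q=\Theta(\sqrt n)$ prime. It is $C_4$-free. Choosing points one by one gives at least $(q^2-\ell^2q)^\ell=\Omega(n^\ell)$ sequences of $\ell$ distinct points with no three collinear. Each sequence, together with the lines through its cyclically consecutive points, forms a $C_{2\ell}$, and each cycle arises at most $2\ell$ times.

\smallskip

For the upper bound, let $G$ have no rainbow $C_{2k}$, and let $W_j$ be its number of walks with $j$ edges. By Lemma \ref{sparse}(ii), the number of two-edge walks from a vertex $a$ is $e(N(a),V(G))\le12kn$. Therefore
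\[
W_{2\ell-2}\le n(12kn)^{\ell-1}.
\]
A walk with $2\ell-3$ edges from $a$ to $a'$ extends to a closed walk of length $2\ell$ in exactly $e(N(a),N(a'))$ ways. By Lemma \ref{sparse}(ii) again, this is at most $6k(d(a)+d(a'))$. Summing $d(a)$ over all these walks gives $W_{2\ell-2}$, and so does summing $d(a')$. Hence the number of closed walks of length $2\ell$ is at most
\[
12k\,W_{2\ell-2}\le(12kn)^\ell.
\]
Every copy of $C_{2\ell}$ accounts for $4\ell$ of them, which proves \eqref{explicit}.
\end{proof}

\section{Trees}\label{sec:trees}

Call a vertex of a tree \emph{inner} if it is not a leaf, and call an edge \emph{inner} if both its ends are.

\begin{thmtrees}
Let $T$ be a $t$-vertex tree other than a star or a double star. Then $\ex(n,T,\rb T)=\Omega(n^{\lceil t/3\rceil})$.
\end{thmtrees}

\begin{proof}
Let $v_1\dots v_p$ be a longest path in $T$. By assumption $p\ge5$.

\smallskip

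\emph{Case 1: $p\ge6$.} The inner edges $e=v_2v_3$ and $f=v_{p-2}v_{p-1}$ are disjoint. Let $L$ be the set of leaves. Let $D$ be the set of vertices of degree two, other than $v_3$ and $v_{p-2}$, that have no neighbor in $L$. At most $|L|$ vertices have a neighbor in $L$, and at most $|L|-2$ have degree three or more, so $|D|\ge t-3|L|$. As $T$ is bipartite, $D$ has an independent subset $J$ with $|J|\ge|D|/2$. The set $I=L\cup J$ is independent and contains no end of $e$ or $f$. Moreover,
\[
|I|\ge|L|+|D|/3\ge t/3.
\]
Blow up every vertex of $I$, and give $e$ and $f$ color $0$. The resulting graph has at least $b^{|I|}$ copies of $T$.

Let $Q$ be any copy of $T$ in this graph. A clone of a leaf is not inner in $Q$. Two clones of one vertex of $J$ are not both inner in $Q$, as $Q$ would then contain a $4$-cycle. So sending each clone to its original maps the inner vertices of $Q$ injectively to inner vertices of $T$, and hence the inner edges of $Q$ injectively to inner edges of $T$. The two trees have equally many inner edges, so the latter map is onto. Thus $Q$ contains $e$ and $f$, and is not rainbow.

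\smallskip

\emph{Case 2: $p=5$.} The inner vertices of $T$ are the center $u=v_3$ and $s\ge2$ of its neighbors, say $w_1,\dots,w_s$. Among the $w_i$, let $w_1$ have the fewest adjacent leaves, say $d\ge1$. Let $h$ be the number of leaves not adjacent to $w_1$. Then $h\ge(s-1)d\ge s+d-2$, so $t=1+s+d+h\le2h+3$, and
\[
h+1\ge(t-1)/2\ge t/3.
\]
Blow up these $h$ leaves. Replace the star formed by $w_1$ and its $d$ leaves by $b$ disjoint copies of itself, each with its center joined to $u$. Give color $0$ to $uw_2$ and to one edge in each of these stars. The resulting tree $G$ is properly colored and has at least $b^{h+1}$ copies of $T$.

Every $P_5$ in $G$ has $u$ as its middle vertex. So in any copy $Q$ of $T$ the center is $u$, and $u$ has $s$ neighbors of degree at least $d+1$ in $Q$. At most $s-2$ of them are among $w_3,\dots,w_s$. Each of the others is $w_2$ or the center of a new star. In the first case $Q$ contains $uw_2$. In the second it contains the whole star, whose center has degree exactly $d+1$ in $G$. Thus $Q$ has two edges of color $0$.
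\end{proof}

\section{Concluding remarks and Open problems}\label{sec:concl}

\begin{itemize}
\item For fixed $\ell$, the factor $k^\ell$ in \eqref{explicit} has the right order. The graph $K_{k-1,n-k+1}$ has no $C_{2k}$, and for $k>\ell$ and $n\ge2k$ it contains $\Omega_\ell(k^\ell n^\ell)$ copies of $C_{2\ell}$.

\item Janzer \cite{J} closed the gap in Theorem \ref{cycles}(ii): the true order is $n^{k-1}$ for $k\ge3$ and $n^2$ for $k=2$. We have not reproved this sharper result. It would be interesting to have an equally short proof of it.

\item Does $\ex(n,T,\rb T)=\Omega(n^{\lfloor t/2\rfloor})$ hold for every $t$-vertex tree of diameter at least four? Case 2 above proves this for diameter exactly four, and Theorem \ref{paths} shows that the exponent would be best possible.
\end{itemize}

\end{document}
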